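# THE EXACT ROBUSTNESS OF LINEAR RECURSIVE FEEDBACK AND ITS USE TO CONTROL CHAOS WITH AN UNCERTAIN MULTIPLIER AND GAIN

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Recursive proportional-feedback (RPF) stabilizes an unstable orbit of a one-dimensional return map using constants computed from a measured multiplier and a measured control gain. We determine exactly how much simultaneous error in these two quantities linear feedback can tolerate, allowing any amount of memory and any time dependence of the feedback constants. For every convex uncertainty region, the best worst-case convergence rate is given by an explicit formula. No linear law beats this rate, and we construct periodic recursive laws that approach it. On rectangular regions these laws tolerate strictly more error than RPF or any other time-invariant linear law. The method applies to period-1, period-2 and longer orbits. All results are analytical.

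## 1. Introduction

The RPF algorithm of Rollins, Parmananda, and Sherard$^{1}$ adapts the method of Ott, Grebogi, and Yorke$^{2}$ to highly dissipative systems in which one variable is measured. Parmananda, Rollins, Sherard, and Dewald$^{3}$ used it to stabilize period-1 and period-2 orbits in an electrochemical cell. They also showed that RPF makes the fixed point superstable, so that some error in the fitted constants is acceptable. They did not determine how much error the best possible law could accept. Memory and periodic gains have since been used to overcome other limitations of chaos control.$^{4,5}$

In control theory, the limits of time-invariant feedback for one uncertain gain or pole were found by Tannenbaum$^{6}$ and by Khargonekar and Tannenbaum.$^{7}$ For several real parameters, Rantzer and Megretski$^{8}$ reduced time-invariant design to an infinite-dimensional convex problem. Periodic feedback can enlarge the gain margin.$^{9}$ However, Wu, Chen, Jovanović, and Georgiou$^{10}$ showed that it cannot do so for a strictly causal plant without finite unstable zeros. Ebihara, Peaucelle, and Arzelier$^{11}$ introduced the periodic laws with memory that we use here, and gave sufficient conditions for robust stability as matrix inequalities. Recent work exhibits families of systems that no linear dynamic feedback can stabilize,$^{12,13}$ although nonlinear switching feedback can.$^{13}$ We know of no exact criterion for general linear feedback when the pole and the gain vary independently.

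In this paper we give such a criterion. Suppose the multiplier $\mu$ and the gain $\gamma>0$ lie in a convex region, and the zeros of the control response lie inside the unit circle. Then one linear law stabilizes the whole region if and only if

$$|\mu_1\gamma_2-\mu_2\gamma_1|<\left(\sqrt{\gamma_1}+\sqrt{\gamma_2}\right)^2 \tag{1}$$

for every two points of the region. Setting $\mu_1=\mu_2$ or $\gamma_1=\gamma_2$ recovers the classical one-parameter limits. We also find the optimal convergence rate for arbitrary zeros. Finally, we show that with two uncertain parameters, time dependence helps even when there are no zeros at all.

## 2. Model System

Near its fixed point $X_F$, the return map $X_{n+1}=f(X_n;p_{n-1},p_n)$ of references 1 and 3 has the linearization $x_{n+1}=\mu x_n+vu_n+wu_{n-1}$. Here $x_n=X_n-X_F$, and $u_n$ is the increment of the control parameter. In terms of the measured shifts of the *up* and *back* maps, $v=(1-\mu)g_u$ and $w=(1-\mu)g_b$.

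We allow an increment to have an after-effect lasting any number $d\ge0$ of cycles:

$$x_{n+1}=\mu x_n+\gamma\sum_{i=0}^{d}\beta_iu_{n-i},\qquad \beta_0=1. \tag{2}$$

The RPF case is $d=1$, $\gamma=v$, $\beta_1=g_b/g_u$. The *zeros* $z_1,\dots,z_d$ are the roots of $B(z)=\sum_i\beta_iz^{d-i}$.

The fixed point and the real numbers $\beta_i$ are known. The pair $\theta=(\mu,\gamma)$ is constant but unknown. It lies in a compact convex set $\Theta$ with nonempty interior, on which $\gamma>0$. A negative gain is handled by reversing the sign of $u$.

A *linear law* is any rule

$$u_n=\sum_{j=0}^{n}K_{nj}x_j\quad(n\ge0),\qquad u_n=0\quad(n<0), \tag{3}$$

with real gains independent of $\theta$. Recursive terms in earlier increments can be eliminated, so Eq. 3 includes RPF and all of its linear extensions.

Take $x_0=1$ and measure the error by $e_n=|x_n|+|u_{n-1}|+\dots+|u_{n-d}|$. The law *stabilizes* $\Theta$ if $\max_\Theta e_n\to0$. Its *rate* is $\limsup_n(\max_\Theta e_n)^{1/n}$.

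Let $I=[m-h,m+h]$ be the range of $\mu$ on $\Theta$. For complex $z$, put $\zeta=(z-m)/h$ and $\phi(z)=\max|\zeta\pm\sqrt{\zeta^2-1}|$. Thus $\phi\ge1$, with equality exactly on $I$. Define

$$D=\max_{\theta_1,\theta_2\in\Theta}\frac{|\mu_1\gamma_2-\mu_2\gamma_1|}{(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2},\qquad 
\rho_*=\max\left\{D,\ \frac{|z_1|}{\phi(z_1)},\ \dots,\ \frac{|z_d|}{\phi(z_d)}\right\}. \tag{4}$$

Since $\Theta$ has an interior, $D>0$ and $h>0$.

**Theorem.** *There are constants $c,C>0$, depending only on $\Theta$ and $B$, with the following properties.*

*(a) For each $n>d$ there is a linear law, repeating in blocks of $n$ cycles, under which each block multiplies $x$ by a factor of modulus at most $Cn^{d+3}\rho_*^n$ throughout $\Theta$.*

*(b) Every linear law has $\max_\Theta e_n\ge c\rho_*^n$ for all $n$.*

*Hence the infimum of the rates of all linear laws is $\rho_*$, and some linear law stabilizes $\Theta$ if and only if $\rho_*<1$.*

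If all $|z_i|<1$, the condition $\rho_*<1$ is Eq. 1. Part (a) is proved in Section 3 and part (b) in Section 4.3.

Both proofs treat $x_k$ as a polynomial in $(\mu,\gamma)$. Iterating Eq. 2 gives

$$x_k=\mu^k+\gamma\sum_{j<k}u_j\sum_{i=0}^{\min(d,\,k-1-j)}\beta_i\,\mu^{k-1-j-i}. \tag{5}$$

By induction, $x_k$ and $u_k$ have total degree at most $k$, and $x_k(\mu,0)=\mu^k$. If the control is switched off from cycle $N$ onward, Eq. 5 becomes

$$x_{N+d}=\mu^{N+d}+\gamma B(\mu)\sum_{j<N}\mu^{N-1-j}u_j. \tag{6}$$

## 3. Control Method

We work in blocks of $n=N+d$ cycles. Feedback is applied during the first $N$ cycles of a block and is off during the last $d$. The memory is then cleared, and the next block starts exactly as the first did. Each block therefore multiplies $x$ by the polynomial $x_n(\mu,\gamma)$.

The design has two parts. We first show how to obtain a prescribed polynomial by choosing the gains, and then construct a polynomial that is small on $\Theta$.

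### *3.1. Computing the gains*

Define $y_0=1$ and $y_{k+1}=\mu y_k+\gamma u_k$. Equation 6 then reads

$$x_n=\mu^n+B(\mu)\,(y_N-\mu^N). \tag{7}$$

*Let $Y(\mu,\gamma)$ be a real polynomial of degree $N$ with $Y(\mu,0)=\mu^N$. Suppose its part of degree $N$ is $\ell_0\ell_1\cdots\ell_{N-1}$, where $\ell_k=\mu+\kappa_k\gamma$ and the $\kappa_k$ are real and distinct. Then there are real gains for which $y_N=Y$.*

This statement is related to the classical representation of bivariate polynomials as determinants.$^{14}$ Feedback requires a particular triangular form, so we prove it directly.

Call $k-j$ the *lag* of $K_{kj}$. For $x_k$, $y_k$ and $u_k$, let the superscript $[e]$ denote the homogeneous part of degree $k-e$, taken to be zero unless $0\le e\le k$. Then

$$u_k^{[e]}=\sum_{j=0}^{k}K_{k,k-j}\,x_{k-j}^{[e-j]},\qquad
x_{k+1}^{[e]}=\mu x_k^{[e]}+\gamma\sum_i\beta_iu_{k-i}^{[e-i]},\qquad
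y_{k+1}^{[e]}=\mu y_k^{[e]}+\gamma u_k^{[e]}. \tag{8}$$

By induction on $k$, the parts labelled $[e]$ involve only gains of lag at most $e$. Choose $K_{kk}=\kappa_k$. Then $x_k^{[0]}=y_k^{[0]}=\ell_0\cdots\ell_{k-1}$, so $y_N$ and $Y$ agree in degree $N$.

Now fix $1\le e\le N-1$, and write $\equiv$ for equality up to terms that involve only gains of lag less than $e$. Equation 8 gives $x_k^{[e]}\equiv y_k^{[e]}$ and

$$y_{k+1}^{[e]}\equiv\ell_k\,y_k^{[e]}+\gamma K_{k,k-e}\,\ell_0\cdots\ell_{k-e-1},$$

where the last term is absent for $k<e$. Empty products equal 1. Iteration yields

$$y_N^{[e]}\equiv\gamma\sum_{j=0}^{N-e-1}K_{j+e,\,j}\,\Pi_j,\qquad
\Pi_j=(\ell_0\cdots\ell_{j-1})(\ell_{j+e+1}\cdots\ell_{N-1}). \tag{9}$$

The $\Pi_j$ are $N-e$ homogeneous polynomials of degree $N-e-1$. At the point $(\mu,\gamma)=(-\kappa_j,1)$, the polynomial $\Pi_j$ is nonzero and every $\Pi_{j'}$ with $j'>j$ vanishes. They are therefore independent, and form a basis of the homogeneous polynomials of that degree.

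Because $y_N(\mu,0)=Y(\mu,0)=\mu^N$, the terms omitted from Eq. 9 are divisible by $\gamma$, and so is the part of $Y$ of degree $N-e$. We can thus choose the gains of lag $e$ to make $y_N$ and $Y$ agree in degree $N-e$. This leaves all higher degrees unchanged.

Taking $e=1,\dots,N-1$ in turn proves the statement, since both constant terms are zero. The gains are obtained by solving a sequence of triangular linear systems.

### *3.2. Choosing the polynomial*

We build the polynomial in three steps.

**First step: matching $\mu^n$ on the line $\gamma=0$.** For $-1<s<1$, the Cauchy–Schwarz inequality gives

$$(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2\le\frac{2\gamma_2}{1+s}+\frac{2\gamma_1}{1-s}.$$

Combining this with the definition of $D$, we find for all $\theta_1,\theta_2\in\Theta$ that

$$\frac{1}{\gamma_1}\left(\mu_1-\frac{2D}{1+s}\right)\le\frac{1}{\gamma_2}\left(\mu_2+\frac{2D}{1-s}\right).$$

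Let $q(s)$ be the maximum of the left side over $\theta_1$. Then $-2D/(1-s)\le\mu-q(s)\gamma\le2D/(1+s)$ on $\Theta$. Equivalently,

$$\xi_s(\mu,\gamma)=s+\frac{1-s^2}{2D}\,\bigl(\mu-q(s)\gamma\bigr)\quad\text{satisfies}\quad|\xi_s|\le1\ \text{ on }\Theta. \tag{10}$$

The function $q$ is continuous, and Eq. 10 shows that $(1-s^2)q(s)$ is bounded.

Next we need an identity for the Legendre polynomial $L_n$:

$$\frac{2n+1}{2}\int_{-1}^{1}L_n\!\left(s+\tfrac12(1-s^2)y\right)ds=y^n. \tag{11}$$

To prove it, expand the integrand in powers of $y$. The coefficient of $(y/2)^k/k!$ in the integral is

$$\int_{-1}^1(1-s^2)^kL_n^{(k)}(s)\,ds=\int_{-1}^1L_n(s)\,\frac{d^k}{ds^k}(s^2-1)^k\,ds=2^kk!\int_{-1}^1L_nL_k\,ds,$$

by integration by parts and Rodrigues' formula. Orthogonality leaves only $k=n$, for which the last integral is $2/(2n+1)$. This proves Eq. 11.

Now set

$$F_n(\mu,\gamma)=\frac{2n+1}{2}\,D^n\int_{-1}^{1}L_n(\xi_s)\,ds. \tag{12}$$

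This is a real polynomial of degree at most $n$. By Eq. 11, $F_n(\mu,0)=\mu^n$. Since $|L_n|\le1$ on $[-1,1]$, Eq. 10 gives $|F_n|\le(2n+1)D^n$ on $\Theta$.

**Second step: making the top-degree part factor.** Section 3.1 requires real linear factors in the top degree, which $F_n$ need not have.

We use formal series $\sum a_nt^n$ with $\deg a_n\le n$. The *leading series* is obtained by keeping only the part of degree $n$ in each $a_n$. This operation respects sums and products.

Put $\ell=\mu-q(0)\gamma$, so that $|\ell|\le2D$ on $\Theta$. With $F=\sum F_nt^n$, define

$$\tilde F=\frac{1+D^2t^2F}{1-\ell t+D^2t^2}. \tag{13}$$

At $\gamma=0$ we have $F=1/(1-\mu t)$, and hence $\tilde F=1/(1-\mu t)$. The leading series of $\tilde F$ is $1/(1-\ell t)$.

The reciprocal of the denominator in Eq. 13 has coefficients $D^jU_j(\ell/2D)$, where $U_j$ is the Chebyshev polynomial of the second kind. Since $|U_j|\le j+1$ on $[-1,1]$, the coefficients of $\tilde F$ satisfy

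$$|\tilde F_n|\le D^n\Bigl[n+1+\sum_{j+k=n-2}(j+1)(2k+1)\Bigr]\le(n+1)^3D^n\quad\text{on }\Theta. \tag{14}$$

**Third step: including the zeros.** For each zero $z_i$ we choose polynomials $c_{ij}(\mu)$ of degree at most $j$, with $c_{ij}(z_i)=1$ and $\max_I|c_{ij}|=O(\phi(z_i)^{-j})$.

If $z_i\in I$, take $c_{ij}=1$. Otherwise take

$$c_{ij}(\mu)=\frac{T_j((\mu-m)/h)}{T_j((z_i-m)/h)},$$

where $T_j$ is the Chebyshev polynomial of the first kind. For $j\ge1$, the denominator has modulus at least $\frac12(\phi(z_i)^j-\phi(z_i)^{-j})$, which gives the required bound.

The series

$$G_i=1+\sum_{j\ge1}z_i^{\,j}\,c_{i,j-1}(\mu)\,t^j$$

then has coefficients $O(\rho_*^j)$ on $\Theta$. It equals $1/(1-z_it)$ at $\mu=z_i$, and its leading series is 1.

Put $W_0=1-(1-\mu t)\tilde F$ and $W_i=1-(1-\mu t)G_i$. The coefficients of $W_0$ are divisible by $\gamma$, and those of $W_i$ by $\mu-z_i$. As in the usual multiplication of Bézout identities, we form

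$$P=\frac{1-W_0W_1\cdots W_d}{1-\mu t}=\tilde F+\sum_{i=1}^{d}W_0W_1\cdots W_{i-1}\,G_i. \tag{15}$$

The coefficients $P_n$ are real, because complex zeros occur in conjugate pairs. They have three further properties.

- The first expression in Eq. 15 shows that $P_n-\mu^n$ is divisible by $\gamma B(\mu)$.
- The second shows that $|P_n|=O(n^{d+3}\rho_*^n)$ on $\Theta$. Indeed, $W_0$ has coefficients $O((n+1)^3\rho_*^n)$, and each of the at most $d$ further factors has coefficients $O(\rho_*^n)$.
- For $n\ge d$, the part of $P_n$ of degree $n$ is $\mu^d\ell^{\,n-d}$. Indeed, the leading series of $W_0$ is $(\mu-\ell)t/(1-\ell t)$ and that of each $W_i$ is $\mu t$. The leading series of $P$ is therefore $\sum_{j<d}(\mu t)^j+(\mu t)^d/(1-\ell t)$.

For $n=N+d$, write $P_n=\mu^n+\gamma B(\mu)Q$, where $\deg Q\le N-1$. The polynomial $\mu^N+\gamma Q$ has top-degree part $\ell^N$. We separate its factors by setting

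$$Y=\mu^N+\gamma Q-\ell^N+\prod_{k=0}^{N-1}(\ell+k\varepsilon\gamma),\qquad\varepsilon>0.$$

Section 3.1 provides gains with $y_N=Y$. By Eq. 7, $x_n\to P_n$ uniformly on $\Theta$ as $\varepsilon\to0$. Taking $\varepsilon$ small proves part (a) of the theorem.

Within a block, the error is bounded by a constant times the value of $|x|$ at the start of the block. The rate of this periodic law is therefore at most $(Cn^{d+3})^{1/n}\rho_*$, which tends to $\rho_*$. For $d=0$, Eq. 14 shows that any block length with $(n+1)^3D^n<1$ gives stability.

## 4. Results and Discussion

### *4.1. Control of period-1 and period-2 orbits*

Suppose that $\rho_*<1$ and that the return map $f$ is continuously differentiable. Choose $n$ so that $|x_n|<1$ on $\Theta$. The nonlinear map over one block fixes $X_F$ and has derivative $x_n(\theta)$ there. The period-1 orbit is thus locally exponentially stable for every $\theta\in\Theta$, and the control increments tend to zero.

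The criterion is easy to evaluate. For $\rho\ge0$, the function

$$|\mu_1\gamma_2-\mu_2\gamma_1|-\rho\,(\gamma_1+\gamma_2+2\sqrt{\gamma_1\gamma_2})$$

is convex in $\theta_1$ and in $\theta_2$ separately. Hence $D$ is unchanged by taking a convex hull, and for a polygon only pairs of vertices need to be checked. For example, error bars on the fitted values of $\mu$ and $g_u$ give a trapezoid in the $(\mu,\gamma)$ plane, with six such pairs.

For the rectangle $|\mu-\mu_c|\le a$, $|\gamma-1|\le b<1$, there is a closed form. Put

$$r=\frac{b}{1+\sqrt{1-b^2}},\qquad \eta=\frac{|\sqrt{\gamma_2}-\sqrt{\gamma_1}|}{\sqrt{\gamma_2}+\sqrt{\gamma_1}}\le r,$$

so that $b=2r/(1+r^2)$. The numerator in Eq. 4 is at most $|\mu_c||\gamma_2-\gamma_1|+a(\gamma_1+\gamma_2)$. The ratio is therefore at most $|\mu_c|\eta+a(1+\eta^2)/2$, and a pair of opposite corners attains this bound with $\eta=r$. Thus

$$D=\frac{a+|\mu_c|\,b}{1+\sqrt{1-b^2}}. \tag{16}$$

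When all $|z_i|<1$, the rectangle can be stabilized exactly when

$$a<a_*=1+\sqrt{1-b^2}-|\mu_c|\,b. \tag{17}$$

For a period-2 orbit, let $(\mu_A,v_A,w_A)$ and $(\mu_B,v_B,w_B)$ be the coefficients on its two cycles. If only the first cycle of each period is perturbed, then

$$x_{2k+2}=\mu_A\mu_B\,x_{2k}+(\mu_Bv_A+w_B)\,u_{2k}.$$

This is Eq. 2 with $d=0$, and all six coefficients may now be uncertain. Provided $\mu_Bv_A+w_B$ keeps one sign, Eq. 1 for the pairs $(\mu_A\mu_B,\,|\mu_Bv_A+w_B|)$ is sufficient for control. To see this, apply the theorem to their convex hull, slightly enlarged if it has no interior. If these pairs fill a convex region, Eq. 1 is also necessary among linear laws that measure and act once per period in this way.

For longer periods, both members of the pair are multiplied by the remaining slopes. Regarding a period-1 orbit as a period-2 orbit gives a sufficient condition when $\mu$, $v$ and $w$ are all uncertain.

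### *4.2. Why use periodic gains*

Consider first the RPF law $u_n=Kx_n+Ru_{n-1}$, tuned at the center of the rectangle. Its constants are$^{1,3}$

$$K=-\frac{\mu_c^2}{\mu_c+\beta_1},\qquad R=-\frac{\mu_c\beta_1}{\mu_c+\beta_1}.$$

With parameter errors $\delta\mu$ and $\delta\gamma$, the closed-loop matrix has trace $\delta\mu+K\delta\gamma$ and determinant $R\,\delta\mu-\beta_1K\delta\gamma$. The stability conditions $|\mathrm{Tr}|<1+\mathrm{Det}<2$ hold on the whole rectangle exactly when

$$a|1-R|+b|K||1+\beta_1|<1\quad\text{and}\quad a|1+R|+b|K||1-\beta_1|<1.$$

As an illustration, take $\mu_c=-2$ and $\beta_1=1/4$. Then RPF requires $9a+20b<7$. With a 20% error in the gain, it tolerates $a<1/3$, whereas Eq. 17 allows $a<0.6+\sqrt{0.96}\approx1.58$.

Retuning the constants or adding memory cannot close this gap completely. A time-invariant law

$$u_n=\sum_{j\ge0}K_jx_{n-j}+\sum_{j\ge1}R_ju_{n-j},$$

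with finitely many terms, is stable exactly when

$$\chi_\theta(\lambda)=(1-\mu\lambda)\Bigl(1-\sum_jR_j\lambda^j\Bigr)-\gamma\lambda\Bigl(\sum_i\beta_i\lambda^i\Bigr)\Bigl(\sum_jK_j\lambda^j\Bigr)$$

has no zero in $|\lambda|\le1$.

We use a zero-exclusion argument. Suppose $\theta(\lambda)$, for $\lambda=e^{i\psi}$, is a closed loop in $\Theta$ such that

$$A(\lambda)=\frac{1-\mu(\lambda)\lambda}{\gamma(\lambda)}$$

extends analytically to the closed unit disk with $A(0)=0$. Then $\chi_{\theta(\lambda)}(\lambda)/\gamma(\lambda)$ also extends analytically and vanishes at the origin. If the law were stable throughout $\Theta$, this function would be nonzero on the unit circle, with winding number at least 1. But stability would also let us contract the loop to a point of $\Theta$ without meeting a zero, which gives winding number 0. Such a loop therefore rules out every time-invariant law.

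For $\mu_c=0$, take $\mu=2\cos\psi/(1+r)$ and $\gamma=1-b\cos2\psi$. Then

$$A=-\frac{(1+r^2)\lambda^2}{(1+r)(1-r\lambda^2)}.$$

Time-invariant laws thus fail for $a\ge2/(1+r)$, while Eq. 17 gives $a_*=2/(1+r^2)$. At $b=4/5$ these two values are $4/3$ and $8/5$.

There is a gap for every $\mu_c$ and every $0<b<1$ with $a_*>0$. We may assume $\mu_c\ge0$, since the loop $(-\mu(-\lambda),\gamma(-\lambda))$ covers the other sign. Start from

$$\gamma=1-b\cos\psi=\frac{|1-r\lambda|^2}{1+r^2},\qquad \mu=\mu_c+a_*\cos\psi=\frac1r-\frac{a_*}{b}\gamma,$$

for which

$$A=\frac{a_*}{b}\lambda-\frac{(1+r^2)\lambda}{r(1-r\lambda)}.$$

Perturb this loop according to

$$\frac1{\gamma_\varepsilon}=\frac1\gamma-\varepsilon(1-\cos2\psi),\qquad
\frac{\mu_\varepsilon}{\gamma_\varepsilon}=\frac\mu\gamma-\varepsilon(2\cos\psi-\cos3\psi).$$

This adds $\varepsilon(3\lambda^2-\lambda^4)/2$ to $A$, so the hypothesis on $A$ still holds.

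Since $1/\gamma-1/(1+b)\ge b(1+\cos\psi)/4$ and $0\le1-\cos2\psi\le4(1+\cos\psi)$, we have $|\gamma_\varepsilon-1|\le b$ for $0<\varepsilon\le b/16$. Moreover,

$$\mu_\varepsilon=\mu+\varepsilon\gamma\,[\mu(1-\cos2\psi)-2\cos\psi+\cos3\psi]+O(\varepsilon^2).$$

The bracket equals $-1$ at $\psi=0$, where $\mu$ has its only maximum. It equals $+1$ at $\psi=\pi$, where $\mu$ has its only minimum. Hence $a'=\max|\mu_\varepsilon-\mu_c|<a_*$ for small $\varepsilon$.

We have shown that, when all $|z_i|<1$, *every rectangle with $a'\le a<a_*$ is stabilized by a periodic law and by no time-invariant linear law.* This contrasts with uncertainty in the gain alone, where periodic feedback gives no improvement for such plants.$^{10}$

### *4.3. Theoretical limit to robustness*

It remains to prove part (b) of the theorem. We use Bernstein's inequality,$^{15}$ familiar from the analysis of Chebyshev iteration. If $g$ is a polynomial of degree at most $n$, then for every complex $\tau_0$,

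$$|g(\tau_0)|\le\Bigl(\max\bigl|\tau_0\pm\sqrt{\tau_0^2-1}\bigr|\Bigr)^n\max_{[-1,1]}|g|. \tag{18}$$

Fix any linear law and any $\theta_1,\theta_2\in\Theta$ with $\gamma_1\ne\gamma_2$. The chord

$$\theta(\tau)=\tfrac12(1+\tau)\theta_1+\tfrac12(1-\tau)\theta_2,\qquad-1\le\tau\le1,$$

lies in $\Theta$. Its extension meets the line $\gamma=0$ at

$$\tau_0=\frac{\gamma_1+\gamma_2}{\gamma_2-\gamma_1},\qquad\mu_0=\frac{\mu_1\gamma_2-\mu_2\gamma_1}{\gamma_2-\gamma_1}.$$

The polynomial $g(\tau)=x_n(\theta(\tau))$ has degree at most $n$, and $g(\tau_0)=\mu_0^n$. Also,

$$|\tau_0|+\sqrt{\tau_0^2-1}=\frac{(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2}{|\gamma_2-\gamma_1|}.$$

Equation 18 therefore gives

$$\max_\Theta|x_n|\ge\left[\frac{|\mu_1\gamma_2-\mu_2\gamma_1|}{(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2}\right]^n.$$

Pairs with $\gamma_1\ne\gamma_2$ are dense in $\Theta\times\Theta$, so $\max_\Theta e_n\ge D^n$.

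For the zeros, let $S_n$ be the value that $x_{n+d}$ would take if the control were switched off from cycle $n$ onward. It is a linear combination of $x_n,u_{n-1},\dots,u_{n-d}$. Hence $|S_n|\le C_1e_n$ on $\Theta$, with $C_1$ independent of $n$ and of the law.

Restrict $S_n$ to a chord joining points of $\Theta$ with the smallest and largest $\mu$. It becomes a polynomial in $\mu$ of degree at most $n+d$. By Eq. 6, its value at $\mu=z_i$ is $z_i^{\,n+d}$. Equation 18 now gives

$$C_1\max_\Theta e_n\ge\left(\frac{|z_i|}{\phi(z_i)}\right)^{n+d}.$$

The two bounds together prove part (b) and complete the proof of the theorem. They also show that the optimal rate on the whole region is already forced by one of its chords.

The theorem concerns linear feedback and constant parameters. A differentiable nonlinear law has a linearization of the form of Eq. 3, which obeys the same bound, but switching laws$^{13}$ need not. We have not bounded the gains or the transients within a block. Near the limit they may be large, and the neighborhood in which control can be switched on may be small. Small errors in the $\beta_i$ are tolerated by continuity, but the exact limit for period-1 control with $\mu$, $v$ and $w$ all uncertain remains open.
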